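\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\nest}{\operatorname{ne}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}

\title[Large $k$-nonnesting partitions and permutations]{The number and the shape of large\\ $k$-nonnesting partitions and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed $k$, we find the asymptotic number of $k$-nonnesting set partitions and permutations, and we describe a typical one. Its arcs form layers whose lengths converge to a Brownian excursion in a polyhedral cone. This gives the joint limit law, with all moments, of its numbers of $\ell$-nestings and $\ell$-crossings. For $2\le \ell<k$ there are of order $n^{(\ell+1)/2}$ $\ell$-nestings, whereas a $k$-noncrossing object has on average only $O(n^{\ell/2}\log n)$ $\ell$-crossings. These results prove a conjecture of Burrill and answer two questions of Burrill, Elizalde, Mishna and Yen.
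\end{abstract}

\maketitle

\section{Introduction}

Set partitions and permutations can both be drawn as \emph{arc diagrams}, with vertices $1,\dots,n$ on a line and arcs joining some pairs of them. Arcs $(i_1,j_1),\dots,(i_\ell,j_\ell)$ form an \emph{$\ell$-nesting} if $i_1<\dots<i_\ell<j_\ell<\dots<j_1$, and an \emph{$\ell$-crossing} if $i_1<\dots<i_\ell<j_1<\dots<j_\ell$. We write $\nest_\ell$ and $\cross_\ell$ for the numbers of these patterns. A diagram is \emph{$k$-nonnesting} if $\nest_k=0$, and \emph{$k$-noncrossing} if $\cross_k=0$. We ask how many such diagrams there are when $n$ is large, and what they look like.

\subsection{Set partitions}
The arcs of a set partition join consecutive elements of each block. Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} proved that $k$-nonnesting and $k$-noncrossing partitions are equinumerous. For $k=2$ they are counted by the Catalan numbers. For $k=3$, Bousquet-M\'elou and Xin~\cite{BX} solved the problem exactly and obtained the estimate $C\,9^nn^{-7}$. For larger $k$ there are functional equations and numerical data~\cite{MY,BEMY}, but we know of no published asymptotic formula. Burrill~\cite{Bu} conjectured that $k$-nonnesting partitions have exponential growth rate $k^2$, and that so do the open partition diagrams of~\cite{BEMY}.

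\subsection{Permutations}
A permutation $\sigma$ has an \emph{upper} arc $(i,\sigma(i))$ when $i\le\sigma(i)$, and a \emph{lower} arc $(\sigma(i),i)$ otherwise. Following Corteel~\cite{Co} and Burrill, Mishna and Post~\cite{BMP}, the arcs of a pattern must all be upper or all be lower. For upper arcs, the middle inequality in each definition above is weak. Again $k$-nonnesting and $k$-noncrossing objects are equinumerous~\cite{BMP}. Burrill, Elizalde, Mishna and Yen~\cite{BEMY} gave generating trees and functional equations for all $k$. We know of no published asymptotic formula even for $k=3$.

\subsection{The distribution of patterns}
The pair $(\cross_2,\nest_2)$ has a symmetric distribution on partitions~\cite{KZ} and on permutations~\cite{Co}. On unrestricted partitions, $\cross_2$ is asymptotically normal~\cite{CDKR}. The final section of~\cite{BEMY} raises two further questions. How is $\nest_\ell$ distributed on $k$-nonnesting objects, and what is its mean? Is the joint distribution of all the pattern counts unchanged when crossings and nestings are exchanged?

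\subsection{Walks in cones}
We use the limit theorems for walks in cones of Denisov and Wachtel~\cite{DW15,DW19} and of Duraj and Wachtel~\cite{DuW}. They do not apply to our walks directly, because the constraint is also imposed halfway through each step. Nor do they describe the arcs, which are recovered from the walk by a nonlocal insertion algorithm.

The closest precedent for our scaling limit is the work of Hoffman, Rizzolo and Slivken~\cite{HRS} on permutations with no long decreasing subsequence. We borrow their strategy of working with words in which all letters are locally equidistributed. Their limit is a Dyson Brownian bridge, while our cones are in general not reflection chambers.

\subsection{Main results}
Fix $k\ge3$. Put $m=k$ for partitions and $m=2k-2$ for permutations. To each class we attach an explicit polyhedral cone $K$ of dimension $m-1$.

\begin{enumerate}
\item The number of $k$-nonnesting objects of size $n$ is asymptotic to $C\,m^{2n}n^{-\alpha}$, where $\alpha$ is given by the first Dirichlet eigenvalue of $K$ (Theorem~\ref{thm:count}). Burrill's conjecture follows. For partitions, $\alpha\sim3\pi\,5^{-3/2}k^{5/2}$ as $k\to\infty$ (Theorem~\ref{thm:largek}). The corresponding exponent for matchings is only quadratic in $k$~\cite{JRW}.
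\item The arc lengths of a uniform $k$-nonnesting object, divided by $\sqrt{2mn}$, converge to the coordinates of a Brownian excursion in $K$. The variables $\nest_\ell$ and $\cross_\ell$, divided by $n^{(\ell+1)/2}$, converge jointly and with all moments to explicit integrals along this excursion (Theorem~\ref{thm:shape}). This answers the first question.
\item A uniform $k$-noncrossing object has on average $O(n\log n)$ $2$-crossings, and $O(n^{\ell/2})$ $\ell$-crossings for $\ell\ge3$ (Theorem~\ref{thm:cross}). So the answer to the second question is no, and the two distributions do not even have the same order of magnitude.
\end{enumerate}
We do not settle the conjectures of~\cite{BX,BEMY} that the generating functions are not D-finite.

\subsection{Organization of the paper}
Section~\ref{sec:words} encodes both classes by words. Section~\ref{sec:count} counts these words and finds their scaling limit. Sections~\ref{sec:nonnesting} and~\ref{sec:noncrossing} return to the arcs, for $k$-nonnesting and $k$-noncrossing diagrams respectively. Section~\ref{sec:perspectives} lists what remains open.

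Throughout, $d=k-1$. The letters $c,C$ denote positive constants that do not depend on $n$, except where $c$ is an index.

\section{Split diagrams and their words}\label{sec:words}

\subsection{Split diagrams}
Replace each vertex $i$ by two \emph{positions}, $2i-1$ and $2i$. The left end of an arc is its \emph{opener}, and the right end is its \emph{closer}.

An arc $(i,j)$ of a partition becomes the arc $(2i,2j-1)$. This identifies partitions of $\{1,\dots,n\}$ with partial matchings of $\{1,\dots,2n\}$ whose openers are even and whose closers are odd.

For a permutation, we join $2i-1$ to $2\sigma(i)$. This identifies permutations with perfect matchings between odd and even positions. Upper arcs are those with an odd opener, and lower arcs are those with an even opener.

We say that a partition has one \emph{side}, and that a permutation has two, its upper and its lower arcs. Each side is a partial matching. The nestings and crossings of the original diagram, with the weak convention for upper arcs, are exactly the ordinary nestings and crossings within a side.

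\subsection{Tableaux}
We recall the bijection of~\cite{CDDSY}. A partial matching of $\{1,\dots,2n\}$ is encoded by a sequence of tableaux $\emptyset=T_0,T_1,\dots,T_{2n}=\emptyset$, increasing along rows and down columns. The entries of $T_t$ are the openers of the arcs $(s,s')$ with $s\le t<s'$.
\begin{itemize}
\item If $t$ is an opener, the entry $t$ is placed in a new corner cell.
\item If $t$ is a closer, a corner cell is removed by reverse row insertion. Its entry moves to the row above and displaces the largest smaller entry there, which moves up in turn. The entry ejected from the first row is the opener matched with $t$.
\item If $t$ is isolated, then $T_t=T_{t-1}$.
\end{itemize}
Every sequence of shapes from $\emptyset$ to $\emptyset$ that adds a cell, removes a cell or does nothing at each position comes from exactly one matching. The size of the largest nesting is the maximal number of columns of the $T_t$. The size of the largest crossing is the maximal number of rows.

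\subsection{Words}
For a $k$-nonnesting diagram we record the $d$ column lengths on each side. For a $k$-noncrossing diagram we record the $d$ row lengths. Write the points of $\RR^m$ as
\[
z=(z_0,-y_1,\dots,-y_d)\ \text{ for partitions},\qquad
z=(x_1,\dots,x_d,-y_1,\dots,-y_d)\ \text{ for permutations}.
\]
We call $y$, and $x$ when present, the \emph{sides} of $z$. For a permutation, $x$ records the upper arcs and $y$ the lower arcs.

Let $\Lambda\subset\ZZ^m$ be the set of points whose sides $w$ all satisfy $w_1\ge\dots\ge w_d\ge0$. Note that $\Lambda+\Lambda\subset\Lambda$. A point of $\Lambda$ is \emph{on a wall} if one of these inequalities is an equality, and \emph{interior} otherwise.

A \emph{word} is a sequence $(I_1,J_1,\dots,I_n,J_n)$ of coordinate indices, so there are $m^{2n}$ words. With $\ee_I$ denoting the unit vectors, its path is
\[
Z_0=0,\qquad Z_{2i-1}=Z_{2i-2}+\ee_{I_i},\qquad Z_{2i}=Z_{2i-1}-\ee_{J_i}.
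\]
The word is \emph{valid} if every $Z_t$ lies in $\Lambda$ and $Z_{2n}=0$. Reversal preserves validity.

\begin{prop}\label{prop:words}
Valid words are in bijection with $k$-nonnesting diagrams of size $n$, and also with $k$-noncrossing diagrams of size $n$. In both cases the sides of $Z_t$ are the recorded lengths at position $t$.
\end{prop}

\begin{proof}
In a permutation, an odd position opens an upper arc or closes a lower one. So it increases some $x_c$ or decreases some $y_c$, and these are the steps $+\ee_I$. An even position does the opposite. In a partition, an odd position decreases some $y_c$ or is isolated, and an even position increases some $y_c$ or is isolated. Isolated positions correspond to the steps $\pm\ee_0$. Now apply the tableau bijection to each side.
\end{proof}

The points $S_i=Z_{2i}$ lie in the hyperplane $\HH=\{z:\sum z_i=0\}$. It has dimension $D=m-1$, and we give it the Euclidean norm of $\RR^m$. Define
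\[
K=\{z\in\HH:\ w_1>\dots>w_d>0\text{ for each side $w$ of }z\}.
\]
Let $u$ be the positive harmonic function on $K$ that vanishes on $\partial K$. It is homogeneous of some degree $p>0$. If $\nu$ is the first Dirichlet eigenvalue of the intersection of $K$ with the unit sphere, we set
\begin{equation}\label{eq:alpha}
\alpha=p+D/2=1+\sqrt{\nu+(D/2-1)^2}.
\end{equation}

\begin{example}
For $3$-nonnesting partitions, $K$ is a plane wedge of angle $\pi/6$. Thus $u=r^6\sin6\theta$ and $\alpha=7$, the exponent found in~\cite{BX}.
\end{example}

\section{Counting $k$-nonnesting diagrams}\label{sec:count}

\subsection{A relaxed walk}
Choose the letters independently and uniformly. Then $(S_i)$ is a symmetric random walk with steps $\ee_I-\ee_J$ and covariance $2/m$ times the identity of $\HH$. The steps generate the lattice $\ZZ^m\cap\HH$ and include $0$, so the walk is strongly aperiodic. Write $\PP_z$ for its law started at $z\in\Lambda\cap\HH$, and put
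\[
\tau=\min\{i:S_i\notin\Lambda\},\qquad q_n(z,z')=\PP_z(\tau>n,\ S_n=z'),\qquad s_n=\sqrt{2n/m}.
\]
The time $\tau$ ignores the odd positions.

Let $\rho\in\HH$ be the point whose sides equal $(d,\dots,2,1)$. Then $\tau$ is the exit time of $S_i+\rho$ from the convex cone $K$. By adding cells one at a time, the walk can go from any $z\in\Lambda\cap\HH$ to $z+j\rho$, for any $j\ge1$, without leaving $\Lambda$. The following statement is therefore a special case of~\cite[Theorems 1, 3 and 6]{DW15} and~\cite[Theorem 4]{DuW}, which hold for all convex cones by~\cite{DW19}.

\begin{prop}[Denisov, Duraj, Wachtel]\label{prop:DW}
There are constants $\kappa,\kappa'>0$ and a positive function $V$ on $\Lambda\cap\HH$ such that the following hold for fixed $z,z'$, as $n\to\infty$.
\begin{enumerate}
\item $\PP_z(\tau>n)\sim\kappa V(z)n^{-p/2}$. Given $\tau>n$, the variable $S_n/\sqrt n$ converges to a law with positive density on $K$.
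\item $q_n(z,z')\sim\kappa'V(z)V(z')n^{-\alpha}$.
\item Given $\tau>n$ and $S_n=z'$, the process $(S_{\lfloor nt\rfloor}/s_n)_{0\le t\le1}$ converges in law, for the uniform topology, to the Brownian excursion $B$ in $K$.
\end{enumerate}
The process $B$ is continuous and lies in $K$ for $0<t<1$. The density of $B(t)$ is proportional to $u(z)^2e^{-|z|^2/(2t(1-t))}$.
\end{prop}

Let $\PP^n=\PP_0(\,\cdot\mid\tau>n,\ S_n=0)$, with expectation $\EE^n$. This law is invariant under reversal. We shall show that under $\PP^n$ the walk visits the walls only near its two ends, so that the odd positions cost only a constant factor.

\subsection{Estimates}
Put $M_j=\max_{i\le j}|S_i|$. For an interval $I$ of times, let $\osc(I)=\max_{i,i'\in I}|S_i-S_{i'}|$.

\begin{lemma}\label{lem:basic}
Let $\gamma>0$. For $j\ge1$ and $z\in\Lambda\cap\HH$,
\begin{align}
q_j(z,0)&\le C(1+|z|)^pj^{-\alpha},\label{eq:q}\\
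\EE_0\big[(1+M_j)^\gamma;\ \tau>j\big]&\le C_\gamma\, j^{(\gamma-p)/2}.\label{eq:mom}
\end{align}
Moreover, if $F\ge0$ depends only on the first $j\le3n/4$ steps, then
\begin{equation}\label{eq:ac}
\EE^n[F]\le C\,\EE_0\big[F\cdot(1+|S_j|)^p;\ \tau>j\big].
\end{equation}
\end{lemma}

\begin{proof}
Fix a ball in $K$ at distance more than $1$ from $\partial K$. If $h\ge|z|^2$ and $S_h/\sqrt h$ lies in this ball, then $S_h\in z+\Lambda$. So Proposition~\ref{prop:DW}(1) gives $\PP_0(\tau>h,\ S_h\in z+\Lambda)\ge ch^{-p/2}$ for $h=\max(h_0,\lceil|z|^2\rceil)$, where $h_0$ is a constant. Starting in $z+\Lambda$ rather than at $z$ can only increase $\tau$. Hence
\[
ch^{-p/2}\,\PP_z(\tau>j)\le\PP_0(\tau>h+j)\le Cj^{-p/2},
\]
that is, $\PP_z(\tau>j)\le C(1+|z|)^pj^{-p/2}$. To get~\eqref{eq:q}, cut the path into thirds. Apply this bound to the first third and to the reversal of the last third. Apply the local bound $Cj^{-D/2}$ for the free walk to the middle third.

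For~\eqref{eq:mom}, suppose first that $\gamma>p$. On $\{\tau>j\}$,
\[
1+M_j\le C+\sum_{2^b\le j}\osc([2^b,2^{b+1}])\,\mathbf 1\{\tau>2^b\}.
\]
The two factors of each term are independent, so the term has $L^\gamma$ norm at most $C2^{b(1-p/\gamma)/2}$. Summing over $b$ gives~\eqref{eq:mom}. The case $\gamma\le p$ follows by H\"older's inequality and the bound $\PP_0(\tau>j)\le Cj^{-p/2}$.

Finally, $\EE^n[F]=\EE_0[F\,q_{n-j}(S_j,0);\tau>j]/q_n(0,0)$. So~\eqref{eq:ac} follows from~\eqref{eq:q} and Proposition~\ref{prop:DW}(2).
\end{proof}

\begin{lemma}\label{lem:exc}
Let $n\ge4$ and $\gamma>0$.
\begin{enumerate}
\item For every interval $I\subset[0,n]$ of length $L\ge1$, we have $\EE^n[\osc(I)^\gamma]\le C_\gamma L^{\gamma/2}$.
\item For $1\le i\le n/2$, we have $\PP^n(S_i\text{ is on a wall})\le Ci^{-5/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By splitting $I$ and reversing time, we may assume that $I=[j,j+L]$ with $j+L\le3n/4$. If $j\le L$, use $\osc(I)\le2M_{j+L}$ together with~\eqref{eq:ac} and~\eqref{eq:mom}. If $j>L$, use
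\[
(1+|S_{j+L}|)^p\le C(1+|S_j|)^p+C\osc(I)^p .
\]
Under $\PP_0$, the variable $\osc(I)$ is independent of the first $j$ steps. So~\eqref{eq:ac} and~\eqref{eq:mom} give the bound $C(L^{\gamma/2}+j^{-p/2}L^{(\gamma+p)/2})\le CL^{\gamma/2}$.

(2) We may assume $i\ge3$. Let $h=\lfloor i/3\rfloor$, and let $\varphi\ge0$ be one of the linear inequalities defining $\Lambda$. Then $\varphi(S)$ is a nondegenerate symmetric walk on $\ZZ$ with bounded steps. The event $W=\{\varphi(S_i)=0,\ \tau>i+h\}$ requires four things.
\begin{itemize}
\item The walk survives its first $h$ steps. This has probability at most $Ch^{-p/2}$.
\item We have $\varphi(S_{i-j}-S_i)\ge0$ for all $j\le h$. This has probability at most $Ch^{-1/2}$.
\item We have $\varphi(S_{i+j}-S_i)\ge0$ for all $j\le h$. This also has probability at most $Ch^{-1/2}$.
\item The increment of $\varphi(S)$ on $[h,i-h]$ takes one value, prescribed by the other steps. Given those steps, this has probability at most $Ch^{-1/2}$.
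\end{itemize}
The first three conditions involve disjoint sets of steps, all outside $[h,i-h]$. Hence $\PP_0(W)\le Ci^{-(p+3)/2}$. By~\eqref{eq:ac}, H\"older's inequality and~\eqref{eq:mom},
\[
\PP^n(\varphi(S_i)=0)\le C\,\EE_0\big[(1+M_{i+h})^{6p};\tau>i+h\big]^{1/6}\,\PP_0(W)^{5/6}\le Ci^{5p/12}\,i^{-5(p+3)/12}=Ci^{-5/4}.\qedhere
\]
\end{proof}

\subsection{Enumeration}
Let $\QQ^n$ be the uniform law on valid words. It equals $\PP^n$ conditioned on validity.

\begin{theorem}\label{thm:count}
Fix $k\ge3$. The number of $k$-nonnesting partitions (with $m=k$), or of $k$-nonnesting permutations (with $m=2k-2$), of size $n$ is asymptotic to
\[
C\,m^{2n}\,n^{-\alpha},
\]
where $C>0$ and $\alpha$ is given by~\eqref{eq:alpha}. Furthermore, $\QQ^n\le C'\PP^n$ for a constant $C'$, and under $\QQ^n$ the process $(S_{\lfloor nt\rfloor}/s_n)$ converges in law to $B$ for the uniform topology.
\end{theorem}

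\begin{proof}
The number in question is $m^{2n}q_n(0,0)\,\PP^n(\text{valid})$. We show that $\PP^n(\text{valid})$ has a positive limit. The key observation is that if $S_i$ is interior, then $Z_{2i+1}\in\Lambda$ whatever the next letter is.

Fix a path from $0$ to $\rho$ that stays in $\Lambda$ at all positions, with $j_0$ full steps. Follow it, then follow any path in the support of $\PP^{n-2j_0}$ translated by $\rho$, and then retrace the first path. All points of $\rho+\Lambda$ are interior, so the resulting word is valid. Hence for large $n$,
\[
\PP^n(\text{valid})\ge c\,q_{n-2j_0}(0,0)/q_n(0,0)\ge c'>0 .
\]
This gives $\QQ^n\le C'\PP^n$.

Let $G_j$ be the event that $Z_t\in\Lambda$ for all $t\le2j$ and all $t\ge2n-2j$. If $G_j$ holds and the word is not valid, then $S_i$ is on a wall for some $i\in[j,n-j]$. By Lemma~\ref{lem:exc}(2) and reversal,
\begin{equation}\label{eq:G}
0\le\PP^n(G_j)-\PP^n(\text{valid})\le Cj^{-1/4}.
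\end{equation}
Let $v_j(z)=\PP_0(Z_0,\dots,Z_{2j}\in\Lambda,\ S_j=z)$. This function has finite support, and
\[
\PP^n(G_j)=\sum_{z,z'}v_j(z)v_j(z')\,\frac{q_{n-2j}(z,z')}{q_n(0,0)}.
\]
By Proposition~\ref{prop:DW}(2), the right side converges as $n\to\infty$. Letting $j\to\infty$ in~\eqref{eq:G} shows that $\PP^n(\text{valid})$ converges too.

Under $\PP^n(\,\cdot\mid G_j)$, the middle part of the path is a mixture of finitely many bridges. Each converges to $B$ by Proposition~\ref{prop:DW}(3). By~\eqref{eq:G}, this law is within $Cj^{-1/4}$ of $\QQ^n$ in total variation, which proves the last claim.
\end{proof}

\subsection{Open diagrams}
An open partition diagram may also have semi-arcs, which have an opener but no closer. It is $k$-nonnesting if it has no $k$-nesting, and no $(k-1)$-nesting entirely to the right of the opener of a semi-arc~\cite{BEMY}. Let $p_k(n)$ and $o_k(n)$ count $k$-nonnesting partitions and $k$-nonnesting open partition diagrams of size $n$.

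\begin{corollary}[Burrill's conjecture]
Both $p_k(n)^{1/n}$ and $o_k(n)^{1/n}$ tend to $k^2$. Moreover, $o_k(n)/p_k(n)=O(n^\alpha)$.
\end{corollary}

\begin{proof}
Clearly $p_k(n)\le o_k(n)$, so by Theorem~\ref{thm:count} it suffices to show that $o_k(n)\le k^{2n}$. We use the idea of completing the diagram from~\cite{BCFMM}. Close the semi-arcs at new vertices, in the order in which they were opened. The new arcs cross each other, so a nesting contains at most one of them, as its outermost arc. The result is therefore $k$-nonnesting. Its tableau $T_{2n}$ is a single column, so the first $2n$ letters of its word determine the rest, and hence the diagram.
\end{proof}

\subsection{The exponent for large $k$}
We have no closed form for $\alpha$ in general, but we can find its growth.

\begin{theorem}\label{thm:largek}
For $k$-nonnesting partitions, $\alpha\sim3\pi\,5^{-3/2}\,k^{5/2}$ as $k\to\infty$.
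\end{theorem}

\begin{proof}
The function $u(z)e^{-|z|^2/2}$ is a positive Dirichlet eigenfunction of $-\Delta+|z|^2$ on $K$, with eigenvalue $2p+D=2\alpha$. So $2\alpha$ is the bottom of the spectrum of this operator. Use the coordinates $y_1,\dots,y_d$ and extend functions antisymmetrically to $\RR_+^d$. Then $2\alpha$ is the infimum of
\[
\mathcal E(\psi)=\sum_i\|\partial_i\psi\|^2-\frac1k\Big\|\sum_i\partial_i\psi\Big\|^2+\int\Big(\sum_iy_i^2+\Big(\sum_iy_i\Big)^2\Big)\psi^2
\]
over real antisymmetric $\psi\in H^1_0(\RR_+^d)$ of norm $1$.

For $\mu>0$, the Dirichlet operator $-\partial^2+2\mu y$ on $\RR_+$ has eigenvalues $E_j=(2\mu)^{2/3}a_j$. Here $-a_j$ is the $j$th zero of the Airy function, and $a_j\sim(3\pi j/2)^{2/3}$. Let $\phi_j$ be the normalized eigenfunctions, and put $A_d=a_1+\dots+a_d$. Choose $\mu$ so that $E_1+\dots+E_d=3\mu^2$. Then
\[
\mu^2=2(A_d/3)^{3/2}\sim3\pi\,5^{-3/2}d^{5/2}.
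\]
We show that $2\alpha\sim2\mu^2$.

\emph{Upper bound.} The virial identities give $\int\phi_j'^2=E_j/3$ and $\int y\phi_j^2=E_j/(3\mu)$. Expanding $\|-\phi_j''+2\mu y\phi_j\|^2=E_j^2$ and integrating by parts gives $\int y^2\phi_j^2\le E_j^2/(4\mu^2)=O(d^{1/2})$ for $j\le d$. Take $\psi$ proportional to $\det(\phi_j(y_i))$. Then $\sum\|\partial_i\psi\|^2=\mu^2$. Under the density $\psi^2$, the variable $\sum y_i$ has mean $\mu$ and variance at most $\sum_j\int y^2\phi_j^2=O(d^{3/2})$. Hence $\mathcal E(\psi)\le2\mu^2+O(d^{3/2})$.

\emph{Lower bound.} For any admissible $\psi$, put $a=\|\partial_1\psi\|^2$ and $b=\langle\partial_1\psi,\partial_2\psi\rangle\le a$. By antisymmetry, the first two terms of $\mathcal E(\psi)$ add up to
\[
\frac dk\big(a+(d-1)(a-b)\big)\ge(d-2)(a-b).
\]
Let $g=\lceil2\sqrt d\,\rceil$ and $P=g^{-1}\sum_{j>d-g}\partial_j$. For $i\le d-g$ we have $\|(\partial_i-P)\psi\|^2=(1+1/g)(a-b)$. Also $(d-g)(1+1/g)\le d-2$. The potential is at least $2\mu\sum_{i\le d-g}y_i-\mu^2$. Therefore
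\[
\mathcal E(\psi)\ge\sum_{i\le d-g}\Big(\|(\partial_i-P)\psi\|^2+2\mu\int y_i\psi^2\Big)-\mu^2 .
\]
Extend $\psi$ by zero and take its Fourier transform in the last $g$ variables. This turns $P$ into a purely imaginary number $\zeta$. Multiplying by $\exp(-\zeta\sum_{i\le d-g}y_i)$ removes $\zeta$, and preserves both the modulus and the antisymmetry in the first $d-g$ variables. So the sum is at least $E_1+\dots+E_{d-g}=(3-o(1))\mu^2$.
\end{proof}

\section{The arcs of a $k$-nonnesting diagram}\label{sec:nonnesting}

\subsection{Columns behave as queues}
Fix one side of a $k$-nonnesting diagram. Let $w_c(t)$ be the length of column $c$ of $T_t$. Let $A_c(s,t)$ and $R_c(s,t)$ count the cells added to and removed from column $c$ at positions in $(s,t]$. An arc belongs to \emph{layer} $c$ if its opener was placed in column $c$.

In general, reverse insertion moves entries between columns. The next lemma shows that recent entries never change column while the column lengths are well separated.

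\begin{lemma}\label{lem:queue}
Let $s<s'$. Suppose that for all $c<d$ and all $s<v\le t\le s'$ with $R_c(v,t)<w_c(v)$,
\begin{equation}\label{eq:gap}
w_c(v)-R_c(v,t)>w_{c+1}(v)-R_{c+1}(v,t)+1 .
\end{equation}
Then the following hold for all $c$ and all $s<v\le t\le s'$.
\begin{enumerate}
\item If the entry $v$ was placed in column $c$, then it lies in column $c$ and row $w_c(v)-R_c(v,t)$ of $T_t$ as long as this number is positive. It is ejected when the number reaches $0$.
\item The cells of column $c$ of $T_t$ in rows greater than $w_c(v)-R_c(v,t)$ hold entries that were placed in column $c$ after position $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) at time $t$ implies (2) at time $t$. Indeed, an entry placed in column $c$ at a position $v'\in(v,t]$ then lies in row $w_c(v)+A_c(v,v')-R_c(v,t)$, if this is positive. These rows fill the stated part of the column.

We prove (1) by induction on $t$. Only a removal needs attention, so suppose that position $t+1$ removes a cell from column $c$. The entries greater than $s$ form a bottom segment of this column. Suppose that one of them, $v$, is moving from the cell $(h+1,c)$ into row $h\ge1$. By induction, $h+1=w_c(v)-R_c(v,t)$.

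The entry in $(h,c)$ is smaller than $v$. If $c<d$, then~\eqref{eq:gap} and (2) show that the cell $(h,c+1)$ is absent or holds an entry larger than $v$. If $c=d$, that cell is absent. So $v$ lands in $(h,c)$.

Thus every entry greater than $s$ in column $c$ moves up one cell, or is ejected from the first row. Once the insertion displaces an entry that is at most $s$, it involves only such entries from then on. So no other entry greater than $s$ moves.
\end{proof}

\subsection{The scaling limit}
For $w_1>\dots>w_d>0$ and $\ell\ge2$, define
\begin{align*}
N_\ell(w)&=\sum_{c_1<\dots<c_\ell}\ \prod_{j=1}^{\ell-1}(w_{c_j}-w_{c_{j+1}}),\\
X_\ell(w)&=\sum_{c_1,\dots,c_\ell}\vol\big\{(\xi_1,\dots,\xi_{\ell-1}):\ \xi_1<\dots<\xi_\ell=0<\xi_1+w_{c_1}<\dots<\xi_\ell+w_{c_\ell}\big\},
\end{align*}
where all indices $c_j$ range over $\{1,\dots,d\}$. Both functions are continuous and homogeneous of degree $\ell-1$. For instance,
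\[
N_2(w)=\sum_{c<c'}(w_c-w_{c'}),\qquad X_2(w)=\sum_{c,c'}\min(w_c,w_{c'}).
\]
For $z\in K$, let $N_\ell(z)$ and $X_\ell(z)$ be the sums of these functions over the sides of $z$.

\begin{theorem}\label{thm:shape}
Take a uniform $k$-nonnesting partition or permutation of size $n$. The following convergences hold jointly in law.
\begin{enumerate}
\item For each side of the diagram, let $w(t)$ be the corresponding side of $B(t)$. Then, in the sense of weak convergence of finite measures,
\[
\frac mn\sum_{\text{arcs }(i,j)\text{ of this side}}\delta_{\left(i/n,\ (j-i)/\sqrt{2mn}\right)}\ \longrightarrow\ \sum_{c=1}^{d}\int_0^1\delta_{(t,\,w_c(t))}\,dt .
\]
\item For all $\ell\ge2$,
\[
\frac{\nest_\ell}{s_n^{\ell+1}}\longrightarrow\frac12\int_0^1N_\ell(B(t))\,dt,\qquad
\frac{\cross_\ell}{s_n^{\ell+1}}\longrightarrow\frac12\int_0^1X_\ell(B(t))\,dt .
\]
\end{enumerate}
In (2), all joint moments converge. The first limit in (2) is almost surely positive when $\ell<k$.
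\end{theorem}

\begin{proof}
Call a word \emph{balanced} if, in every interval of $L\le n^{3/5}$ positions, each of the $2m$ steps $\pm\ee_I$ occurs a number of times within $n^{2/5}$ of $L/(2m)$. By Hoeffding's inequality, a uniform word fails to be balanced with probability at most $Cn^2e^{-cn^{1/5}}$. It is valid with probability at least $cn^{-\alpha}$. So a uniform valid word is balanced with probability tending to $1$.

By Theorem~\ref{thm:count} and Skorokhod's representation theorem, we may assume that almost surely the words are balanced for large $n$ and $S_{\lfloor nt\rfloor}/s_n\to B(t)$ uniformly. We now argue for a fixed outcome and a fixed side. We write $w_c(v)$ for the column length at position $v$, and $b_c(t)$ for the corresponding coordinate of $B(t)$.

\emph{Arc lengths.} Fix $\varepsilon>0$. At positions in $[\varepsilon n,(2-\varepsilon)n]$, the column lengths are $O(\sqrt n)$, and consecutive ones differ by at least $\delta\sqrt n$ for some $\delta>0$. If $R_c(v,t)<w_c(v)$, then balance gives $t-v=O(\sqrt n)$, and so $|R_c(v,t)-R_{c+1}(v,t)|\le2n^{2/5}$. Thus~\eqref{eq:gap} holds on this range for large $n$.

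Call the positions in $[2\varepsilon n,(2-2\varepsilon)n]$ \emph{central}, and let $v$ be central. By Lemma~\ref{lem:queue}(2), every arc that is open at $v$ was opened within $O(\sqrt n)$ positions of $v$. By Lemma~\ref{lem:queue}(1) and balance, an arc of layer $c$ opened at such a position $v'$ spans
\begin{equation}\label{eq:length}
2m\,w_c(v')+O(n^{2/5})=2m\,s_n\big(b_c(v/2n)+o(1)\big)
\end{equation}
positions, uniformly in $v$ and $v'$. Its length in vertices is half of this, and $ms_n=\sqrt{2mn}$. By balance, the openers of each layer have density $1/m$ per vertex. The arcs whose openers are not central contribute mass $O(\varepsilon)$. This proves (1).

\emph{Patterns.} We count patterns according to their last opener $v$, at which all their arcs are open. Suppose that $v$ is central, and give a nearby position $v'$ the coordinate $\xi=(v'-v)/(2ms_n)$. By balance, a bounded interval of length $\lambda$ in this coordinate contains $s_n(\lambda+o(1))$ openers of each layer. By~\eqref{eq:length}, an arc of layer $c$ that opens at $\xi$ closes at $\xi+b_c(v/2n)+o(1)$.

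Fix the layers $c_1,\dots,c_\ell$ of the arcs, in the order of their openers, where $c_\ell$ is the layer of $v$. Up to errors $o(1)$ in the inequalities, the arcs form an $\ell$-crossing exactly when their coordinates lie in the polytope that appears in $X_\ell(b(v/2n))$. In the same sense, they form an $\ell$-nesting exactly when
\[
0<\xi_{j+1}-\xi_j<b_{c_j}(v/2n)-b_{c_{j+1}}(v/2n)\qquad(1\le j<\ell).
\]
The volume of this second polytope is the product that appears in $N_\ell$ if $c_1<\dots<c_\ell$, and is zero otherwise. Both polytopes are bounded, and shifting their defining inequalities by $o(1)$ changes their volumes by $o(1)$. So in each case the number of patterns is $s_n^{\ell-1}$ times the volume, up to an error $o(s_n^{\ell-1})$ that is uniform in $v$.

Now sum over the central openers $v$ of layer $c_\ell$. There are asymptotically $n/m=s_n^2/2$ of them per unit of $t=v/2n$. Summing also over the layers and the sides gives the integrals in (2), restricted to $[\varepsilon,1-\varepsilon]$.

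At any position, at most $C(1+M_n)$ arcs are open. So the patterns whose last opener is not central number at most
\[
C\varepsilon n(1+M_n)^{\ell-1}=O(\varepsilon s_n^{\ell+1}).
\]
Letting $\varepsilon\to0$ proves (2).

\emph{Moments.} The same count gives $\nest_\ell,\cross_\ell\le Cn(1+M_n)^{\ell-1}$. By Lemma~\ref{lem:exc}(1) and the bound $\QQ^n\le C'\PP^n$, every moment of $M_n/\sqrt n$ is bounded. This gives uniform integrability. Finally, $N_\ell$ is positive on $K$ when $\ell\le d$.
\end{proof}

\subsection{The expected number of nestings}
Write $\langle\,\cdot\,\rangle$ for the average over $K$ with density proportional to $u(z)^2e^{-|z|^2/2}$.

\begin{corollary}\label{cor:mean}
For $2\le\ell<k$, the expected number of $\ell$-nestings in a uniform $k$-nonnesting partition or permutation of size $n$ is asymptotic to
\[
\frac{\Gamma\big(\frac{\ell+1}2\big)^2}{2\,\ell!}\,\langle N_\ell\rangle\,\Big(\frac{2n}m\Big)^{(\ell+1)/2}.
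\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:DW} and homogeneity, $\EE N_\ell(B(t))=(t(1-t))^{(\ell-1)/2}\langle N_\ell\rangle$. Integrate over $t$ and apply Theorem~\ref{thm:shape}.
\end{proof}

\begin{example}
For $3$-nonnesting partitions, measure the angle $\theta\in(0,\pi/6)$ from the wall $y_1=y_2$. Then $N_2=\sqrt2\,r\sin\theta$, and the density is proportional to $r^{13}e^{-r^2/2}\sin^2(6\theta)\,dr\,d\theta$. This gives $\langle N_2\rangle=567(2-\sqrt3)/(64\sqrt\pi)$. The expected number of $2$-nestings is therefore asymptotic to
\[
\frac{63}{512}\,(2-\sqrt3)\sqrt{6\pi}\;n^{3/2}\approx0.1431\,n^{3/2}.
\]
\end{example}

\section{The arcs of a $k$-noncrossing diagram}\label{sec:noncrossing}

The word of a uniform $k$-noncrossing diagram also has law $\QQ^n$, but it now records row lengths. This changes the arcs completely: very few of them can leave an interval on which the walk moves little.

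\subsection{Arcs leaving an interval}
Fix one side of a $k$-noncrossing diagram, and let $w_c(t)$ be the length of row $c$ of $T_t$.

\begin{lemma}\label{lem:cut}
Let $s<t$, and let $\omega=\max|w_c(v)-w_c(s)|$, taken over $1\le c\le d$ and $s\le v\le t$. Then at most $d(2d+5)\,\omega$ arcs have exactly one endpoint in $(s,t]$.
\end{lemma}

\begin{proof}
Call an entry \emph{new} if it is greater than $s$, and \emph{old} otherwise. The new entries form a final segment of each row. We claim that these segments are determined by the moves made after position $s$, and do not depend on $T_s$. There are four cases to check.
\begin{itemize}
\item An addition appends the current position to the segment of its row.
\item A removal takes the last new entry of its row if there is one, and an old entry otherwise.
\item A new entry that moves into a row displaces the largest smaller new entry, if there is one. Otherwise it becomes the first new entry of that row, and displaces an old entry.
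\item An old entry that moves up affects no new entry.
\end{itemize}
This proves the claim.

We may therefore replace $T_s$ by any tableau of old entries, negative if necessary, on which the same moves are legal. The shape with row lengths $2\omega(d+1-c)$, for $1\le c\le d$, has this property. Starting from it, the tableau at position $t$ has at most $d(d+1)\omega+d\omega$ cells. So at most $d(d+2)\omega$ entries of $T_t$ are new. These are the arcs that open in $(s,t]$ and close after $t$.

The number of arcs that open at or before $s$ and close in $(s,t]$ differs from this count by the change in the size of the tableau. That change is at most $d\omega$ in absolute value.
\end{proof}

\subsection{The number of crossings}

\begin{theorem}\label{thm:cross}
In a uniform $k$-noncrossing partition or permutation of size $n$,
\[
\EE[\cross_2]=O(n\log n),\qquad \EE[\cross_\ell]=O(n^{\ell/2})\quad\text{for }\ell\ge3 .
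\]
\end{theorem}

\begin{proof}
Work on one side. Let $L\le2n$ be a power of $2$, and cut the positions into blocks of length $L$. For a block $I$, let $\omega_I$ be the largest oscillation of a row length over $I$, the position just before it and the next two blocks.

Consider the arcs with opener in $I$ and length in $[L,2L)$. Each has exactly one endpoint in $I$, so by Lemma~\ref{lem:cut} there are at most $C\omega_I$ of them. Fix one such arc. Every arc that crosses it has exactly one endpoint strictly between its ends, and that interval lies within the three blocks. By the lemma again, there are at most $C\omega_I$ such arcs. Classifying the $\ell$-crossings by their first arc, we obtain
\[
\cross_\ell\le C\sum_L\sum_I\omega_I^\ell .
\]
By Lemma~\ref{lem:exc}(1) and the bound $\QQ^n\le C'\PP^n$, we have $\EE[\omega_I^\ell]\le CL^{\ell/2}$. There are $O(n/L)$ blocks, so
\[
\EE[\cross_\ell]\le Cn\sum_LL^{\ell/2-1}.
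\]
The sum is $O(\log n)$ for $\ell=2$, and $O(n^{\ell/2-1})$ for $\ell\ge3$.
\end{proof}

\subsection{Crossings and nestings cannot be exchanged}

\begin{corollary}
Let $2\le\ell<k$, and consider partitions or permutations of size $n\to\infty$. The proportion of $k$-nonnesting objects with more than $n^{\ell/2+1/4}$ $\ell$-nestings tends to $1$. The proportion of $k$-noncrossing objects with more than $n^{\ell/2+1/4}$ $\ell$-crossings tends to $0$. In particular, for all large $n$, the pairs $(\nest_k,\nest_\ell)$ and $(\cross_k,\cross_\ell)$ have different distributions.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:shape}. The second follows from Theorem~\ref{thm:cross} and Markov's inequality.
\end{proof}

A failure of symmetry can be tested by direct enumeration at small sizes, and we claim no novelty for that fact alone. The corollary says more. Every bijection between the two equinumerous classes must change the order of magnitude of the number of $\ell$-patterns, on almost all objects.

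\section{Perspectives}\label{sec:perspectives}

The constant in Theorem~\ref{thm:count} is not explicit, and in general the exponent $\alpha$ is known only as an eigenvalue. If $\alpha$ is irrational, then the generating function is not D-finite, by the criterion used in~\cite{BRS}. We cannot prove irrationality for any $k$.

Theorem~\ref{thm:cross} gives upper bounds only. We expect them to have the right order for $\ell<k$, but we have not proved this. A limit law would require a continuous version of the rule by which new entries evolve in Lemma~\ref{lem:cut}.

Lemmas~\ref{lem:queue} and~\ref{lem:cut} are statements about arbitrary partial matchings. They should therefore be useful for other classes that become matchings after their vertices are split, such as tangled diagrams. All our results on diagrams keep $k$ fixed, and it would be interesting to know how fast $k$ can grow with $n$ before the layers merge.

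\end{document}
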